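\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf On critical Choquard equations with a superlinear perturbation: existence and multiplicity for every value of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem
$$
-\Delta u=\Big(\int_\Om\frac{|u(y)|^{2_\mu^*}}{|x-y|^\mu}dy\Big)|u|^{2_\mu^*-2}u+\lambda|u|^{q-1}u
$$
on an arbitrary smooth bounded domain $\Om\subset\R^N$, where $0<\mu<N$, $2_\mu^*=\frac{2N-\mu}{N-2}$ and $1<q<\frac{N+2}{N-2}$. For every $\lambda>0$ we obtain infinitely many solutions if $q>\frac4{N-2}$, and also if $\mu<N-2$ and either $N\ge4$ or $q>3$. If $N=3$ and $\mu<1$, we obtain a least energy sign-changing solution for all $1<q<5$ and all $\lambda>0$. Hence, for $\mu<N-2$, the assumption that $\lambda$ is large can be removed from the existence theorem of Gao and Yang.
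\end{abstract}

\section{\large Introduction and main results}

The study of perturbed critical problems on bounded domains starts from the work of Brezis and Nirenberg \cite{BN} on
\begin{equation}\label{local}
-\Delta u=|u|^{2^*-2}u+\lambda|u|^{q-1}u,\qquad u\in H_0^1(\Om),
\end{equation}
where $2^*=\frac{2N}{N-2}$. For $1<q<2^*-1$ they found a positive solution for every $\lambda>0$ if $N\ge4$ or $q>3$. If $N=3$ and $q\le3$ they found one for large $\lambda$, and showed that a strictly star-shaped domain carries none for small $\lambda$. For $q=1$ and $N\ge7$, Devillanova and Solimini \cite{DS} proved that bounded sets of solutions of subcritical approximations are compact, and deduced that \eqref{local} has infinitely many solutions. Their method was extended to other operators in \cite{BBD,CPY}. Applied to \eqref{local} with a general power, it requires $q>\frac4{N-2}$, and for $q=1$ the compactness does fail in dimensions $4$, $5$, $6$ as a consequence of \cite{ABP}. Dimension three with small $\lambda$ is harder still. We refer to Sun, Wei and Yang \cite{SWY} for the ball, and to \cite{CP} for the state of the problem of least energy sign-changing solutions.

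This paper concerns the nonlocal problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
\displaystyle-\Delta u=\Big(\int_\Om\frac{|u(y)|^{2_\mu^*}}{|x-y|^\mu}dy\Big)|u|^{2_\mu^*-2}u+\lambda|u|^{q-1}u\quad\mbox{in }\Om,\\[3mm]
u\in H_0^1(\Om).
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^N$ is a smooth bounded domain and
$$
N\ge3,\qquad 0<\mu<N,\qquad 1<q<2^*-1,\qquad\lambda>0,\qquad p:=2_\mu^*=\frac{2N-\mu}{N-2}.
$$
Solutions are understood in the weak sense. The survey \cite{MV} describes the origin of Choquard equations. The exponent $p$ is critical for the Hardy-Littlewood-Sobolev inequality, which is the case $b=0$ of the following result.

\begin{Prop}\label{SW}
(Stein and Weiss \cite{SW}.) If $0<\vartheta<N$ and $|b|<\vartheta/2$, then
$$
\big||x|^b(|x|^{-\vartheta}*f)\big|_{\frac{2N}{\vartheta}}\le C(N,\vartheta,b)\big||x|^bf\big|_{\frac{2N}{2N-\vartheta}},
$$
where $|\cdot|_s$ is the norm of $L^s(\R^N)$.
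\end{Prop}

We also need the best constant of the associated Sobolev inequality.

\begin{Prop}\label{best}
(Gao and Yang \cite{GY1}.) The infimum
$$
S_{H,L}=\inf_{u\in D^{1,2}(\R^N)\setminus\{0\}}\ \int_{\R^N}|\nabla u|^2dx\,\Big(\int_{\R^N}\int_{\R^N}\frac{|u(x)|^p|u(y)|^p}{|x-y|^\mu}dxdy\Big)^{-\frac1p}
$$
is positive and is attained by $(1+|x|^2)^{-\frac{N-2}2}$.
\end{Prop}

Problem \eqref{P} was introduced by Gao and Yang. Their main theorem \cite[Theorem 1.3]{GY2} asserts that there is one nontrivial solution for every $\lambda>0$ if
$$
N>\max\Big\{\min\Big\{\frac{2(q+3)}{q+1},2+\frac\mu{q+1}\Big\},\frac{2(q+1)}q\Big\},
$$
and for large $\lambda$ otherwise. This condition always holds when $N\ge4$, and for $N=3$ it means $q>2$. In dimension three, however, their test function gains a term of order $\vr^{(5-q)/2}$ against an error of order $\vr$, so that the estimate is conclusive only for $q>3$. In the range $N\ge4$ or $q>3$, Goel \cite{Go} later found $\mathrm{cat}(\Om)$ positive solutions for small $\lambda$.

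Much of the later work deals with a linear perturbation. Ground states and blow-up in dimension three are studied in \cite{CW,Ga,WY}. Sign-changing solutions were obtained by Liu and Yang \cite{LY}; we know that paper only through \cite{Ga}, where it is cited for the case $q=1$. On $\R^N$, infinitely many solutions were constructed in \cite{GMYZ} for symmetric potentials, and nodal semiclassical states were found in \cite{ZZ} for $q>\max\{1,\frac4{N-2}\}$ and $\mu<\min\{4,N-1\}$. We know of no earlier result that gives infinitely many solutions of \eqref{P} on a general domain, or that gives a solution for all $\lambda>0$ when $N=3$ and $q\le2$.

Our first result replaces one solution by infinitely many.

\begin{thm}\label{MULT}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(1).] $q>\frac4{N-2}$;
\item[(2).] $\mu<N-2$, and either $N\ge4$ or $q>3$.
\end{itemize}
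Then, for every $\lambda>0$, problem \eqref{P} has a sequence of solutions whose energies tend to $+\infty$.
\end{thm}

Condition (1) is the counterpart of the range of Devillanova and Solimini, and it covers all $q$ and all $\mu$ when $N\ge6$. Condition (2) goes beyond that range in dimensions $3$, $4$ and $5$, and has no local analogue. The second result reaches the exponents for which $\lambda$ had to be large.

\begin{thm}\label{NODAL}
Let $\mu<4$, and suppose that
\begin{equation}\label{H}
\mu<N-2\qquad\mbox{or}\qquad q>\frac4{N-2}.
\end{equation}
Then, for every $\lambda>0$, problem \eqref{P} has a sign-changing solution whose energy is least among all sign-changing solutions. In particular, this holds for $N=3$, $0<\mu<1$ and all $1<q<5$.
\end{thm}

Together, the two theorems show that \emph{if $\mu<N-2$, then \eqref{P} has a nontrivial solution in every dimension, on every smooth bounded domain, for every $q\in(1,2^*-1)$ and every $\lambda>0$.}

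\begin{Rem}
We do not settle existence for small $\lambda$ when $N=3$, $1\le\mu<3$ and $q\le3$. Nor do we know whether there are infinitely many solutions outside the range of Theorem \ref{MULT}.
\end{Rem}

We approximate \eqref{P} by smoothing the kernel and keeping the exponent. For $0\le\vr\le1$ put
$$
K_\vr(x)=(\vr^2+|x|^2)^{-\frac\mu2},\qquad D_\vr(f,g)=\int_{\R^N}\int_{\R^N}K_\vr(x-y)f(x)g(y)dxdy,\qquad D_\vr(f)=D_\vr(f,f),
$$
and define on $H_0^1(\Om)$ the $C^1$ functional
$$
J_\vr(u)=\frac12\int_\Om|\nabla u|^2dx-\frac1{2p}D_\vr(|u|^p)-\frac\lambda{q+1}\int_\Om|u|^{q+1}dx.
$$
The energy of \eqref{P} is $J_0$, and the critical points of $J_\vr$ are the solutions of
\begin{equation}\label{Pe}
-\Delta u=(K_\vr*|u|^p)|u|^{p-2}u+\lambda|u|^{q-1}u,\qquad u\in H_0^1(\Om).
\end{equation}
Both theorems rest on the following compactness result.

\begin{thm}\label{COMP}
Let $0<\vr_n\to0$, let $u_n$ be a critical point of $J_{\vr_n}$, and assume that $u_n\rightharpoonup u_0$ in $H_0^1(\Om)$. Then $u_n\to u_0$ in $H_0^1(\Om)$ in each of the following cases:
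\begin{itemize}
\item[(1).] $u_0\ne0$ and \eqref{H} holds;
\item[(2).] $u_0=0$, and either $N\ge4$ or $q>3$.
\end{itemize}
\end{thm}

The threshold $\mu=N-2$ arises as follows. A bubble of width $\delta$ interacts with the weak limit through its tail, and this interaction has order $\delta^{(N-2)/2}$ and either sign. The Riesz potential adds an interaction of order $\delta^{\mu/2}$, which is attractive whatever the signs of the bubble and the weak limit. For $\mu<N-2$ the attraction dominates. Lemma \ref{poh} makes this precise: in a local Pohozaev identity, the nonlocal term has a sign and need not be treated as an error.

Several ideas come from earlier work. The use of a Pohozaev identity around the widest bubble, on an annulus that avoids the other bubbles and with a centre moved outside $\Om$, is due to \cite{DS}. We replace the estimates of \cite{DS} by a single weighted bound, valid for all $\mu\in(0,N)$. That the Riesz attraction produces least energy nodal solutions was discovered by Ghimenti and Van Schaftingen \cite{GV} for the subcritical equation on $\R^N$. Inverting a sign-changing bubble at one of its zeros, in order to improve its decay, is an idea used in \cite{SWY}.

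\medskip
We use the following notation.\\
$\bullet$ Functions in $H_0^1(\Om)$ are extended by zero, $\|u\|=|\nabla u|_2$ and $u^\pm=\max\{\pm u,0\}$. Integrals without a domain are over $\R^N$, and $\nu$ is the outer unit normal of $\Om$.\\
$\bullet$ $C$ and $c$ are positive constants, independent of $n$.\\
$\bullet$ $\alpha=\frac{N-2}2$ and $\kappa=N-\alpha(q+1)>0$. Note that $1<p<2^*<2p$, that $N-\alpha p=\frac\mu2$, and that
\begin{equation}\label{kappa}
\kappa<\alpha\iff q>\frac4{N-2},\qquad\qquad\kappa<2\alpha\iff N\ge4\ \mbox{ or }\ q>3.
\end{equation}

Section 2 collects some tools. Theorem \ref{COMP} is proved in Section 3, Theorem \ref{MULT} in Section 4 and Theorem \ref{NODAL} in Section 5.

\section{\large The regularized problem}

We first extend Proposition \ref{SW} to weights with several centres.

\begin{lem}\label{multi}
Let $0<\vartheta<N$ and $0<b<\vartheta/2$. Let $\omega=\omega_0+\dots+\omega_k\not\equiv0$, where each $\omega_i$ is a nonnegative multiple of $|x-y_i|^b$ or of $|x-y_i|^{-b}$. Then, for $f\ge0$,
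$$
\big|\omega^{-1}(|x|^{-\vartheta}*f)\big|_{\frac{2N}\vartheta}\le C(N,\vartheta,b,k)\,|\omega^{-1}f|_{\frac{2N}{2N-\vartheta}}.
$$
\end{lem}
\begin{proof}
Discard the $\omega_i$ that vanish and write $f=\sum f_i$ with $f_i=f\omega_i/\omega$. Then $\omega^{-1}(|x|^{-\vartheta}*f)\le\sum\omega_i^{-1}(|x|^{-\vartheta}*f_i)$. Apply Proposition \ref{SW} to each term and use $f_i/\omega_i=f/\omega$.
\end{proof}

The following profile decomposition is due to Solimini \cite{So} and G\'erard \cite{Ge}.

\begin{Prop}\label{PD}
Let $\{v_n\}$ be bounded in $D^{1,2}(\R^N)$. Along a subsequence there is an at most countable, possibly empty, family of functions $W_j\in D^{1,2}(\R^N)\setminus\{0\}$, with points $x_{j,n}\in\R^N$ and scales $\delta_{j,n}>0$, such that the maps $T_{j,n}v=\delta_{j,n}^\alpha v(x_{j,n}+\delta_{j,n}\,\cdot)$ satisfy
$$
T_{j,n}v_n\rightharpoonup W_j,\qquad\sum_j\|W_j\|^2\le\limsup_{n\to\infty}\|v_n\|^2,\qquad\lim_{k\to\infty}\limsup_{n\to\infty}\Big|v_n-\sum_{j\le k}T_{j,n}^{-1}W_j\Big|_{2^*}=0.
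$$
\end{Prop}

Since $2p>q+1>2$, for all $\vr\in[0,1]$ we have
\begin{equation}\label{AR}
J_\vr(u)-\frac1{q+1}\langle J_\vr'(u),u\rangle\ge\Big(\frac12-\frac1{q+1}\Big)\|u\|^2.
\end{equation}

\begin{lem}\label{basic}
(1). If $\vr>0$, then $J_\vr$ satisfies the Palais-Smale condition, and its critical points belong to $W^{2,2}(\Om)\cap C^1(\overline\Om)$.

(2). Let $\vr_n\to0$, $J_{\vr_n}'(u_n)=0$ and $u_n\rightharpoonup u_0$. Then $J_0'(u_0)=0$. If also $u_n\to u_0$ in $L^{2^*}$, then $u_n\to u_0$ in $H_0^1(\Om)$ and $J_{\vr_n}(u_n)\to J_0(u_0)$.
\end{lem}
\begin{proof}
(1). Palais-Smale sequences are bounded by \eqref{AR}. Since $K_\vr$ is bounded and $p,q+1<2^*$, the right-hand side of \eqref{Pe} is a compact map from $H_0^1(\Om)$ to $H^{-1}(\Om)$, and the condition follows. For a critical point, $K_\vr*|u|^p$ is bounded. Hence the equation has subcritical growth, and the usual bootstrap gives $u\in W^{2,s}(\Om)$ for all $s<\infty$.

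(2). If $g\in L^{2^*/p}$, then $K_{\vr_n}*g\to K_0*g$ in the dual space $L^{2N/\mu}$, by dominated convergence. For $\varphi\in C_0^\infty(\Om)$ we have $|u_n|^{p-2}u_n\varphi\to|u_0|^{p-2}u_0\varphi$ strongly in $L^{2^*/p}$, while $|u_n|^p\rightharpoonup|u_0|^p$ weakly in that space. Therefore
$$
D_{\vr_n}(|u_n|^p,|u_n|^{p-2}u_n\varphi)\to D_0(|u_0|^p,|u_0|^{p-2}u_0\varphi),
$$
and $J_0'(u_0)=0$. If $u_n\to u_0$ in $L^{2^*}$, then also $D_{\vr_n}(|u_n|^p)\to D_0(|u_0|^p)$. Testing the equations with $u_n$ and $u_0$ gives $\|u_n\|\to\|u_0\|$, and the last two claims follow.
\end{proof}

\section{\large Compactness of the approximate solutions}

In this section $\vr_n$, $u_n$ and $u_0$ are as in the first sentence of Theorem \ref{COMP}, and we suppose that $u_n$ does not converge strongly. We pass to a subsequence with $\|u_n-u_0\|\ge c$, and take further subsequences without comment.

\begin{lem}\label{bubbles}
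There are $k\ge1$, functions $W_1,\dots,W_k\in D^{1,2}(\R^N)\setminus\{0\}$, points $x_{j,n}\in\Om$ and scales $\delta_{j,n}\to0$ such that $T_{j,n}u_n\rightharpoonup W_j$,
\begin{equation}\label{dec}
\Big|u_n-u_0-\sum_{j=1}^kT_{j,n}^{-1}W_j\Big|_{2^*}\to0\qquad\mbox{and}\qquad kS_{H,L}^{\frac p{p-1}}\le\limsup_{n\to\infty}\|u_n\|^2.
\end{equation}
\end{lem}
\begin{proof}
Apply Proposition \ref{PD} to $v_n=u_n-u_0$. By Lemma \ref{basic} there is at least one profile. The function $T_{j,n}v_n$ is supported in $(\overline\Om-x_{j,n})/\delta_{j,n}$ and has a nonzero weak limit. Hence $\delta_{j,n}$ is bounded and $\dist(x_{j,n},\Om)=O(\delta_{j,n})$. Since $v_n\rightharpoonup0$, it follows that $\delta_{j,n}\to0$. Thus $T_{j,n}u_0\rightharpoonup0$ and $T_{j,n}u_n\rightharpoonup W_j$.

Let $0\le\varphi\in C_0^\infty(\R^N)$. Test \eqref{Pe} with $\varphi u_n(u_n^2+\theta^2)^{-1/2}\in H_0^1(\Om)$, let $\theta\to0$ and use $K_{\vr_n}\le K_0$. After rescaling, we find that $w_n=|T_{j,n}u_n|$ satisfies, for all such $\varphi$,
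$$
\int\nabla w_n\cdot\nabla\varphi\le D_0(w_n^p,w_n^{p-1}\varphi)+\lambda\delta_{j,n}^\kappa\int w_n^q\varphi.
$$
We pass to the limit as in Lemma \ref{basic} and then let $\varphi\to|W_j|$ in $D^{1,2}(\R^N)$. This gives
$$
\|W_j\|^2\le D_0(|W_j|^p)\le S_{H,L}^{-p}\|W_j\|^{2p},
$$
so $\|W_j\|^2\ge S_{H,L}^{p/(p-1)}$. The number of profiles is therefore finite, and \eqref{dec} holds. After translating each $W_j$, we may assume that $x_{j,n}\in\Om$.
\end{proof}

We number the profiles so that $\delta_n:=\delta_{1,n}\ge\delta_{j,n}$ for all $j$, and write $x_n=x_{1,n}$. Put $\sigma=1$ if $u_0\ne0$ and $\sigma=0$ if $u_0=0$. Fix $\gamma\in(0,\alpha)$, on which the constants may depend, and define
$$
\omega_n(x)=\sigma|x-x_n|^\gamma+\sum_{j=1}^k\Big(\frac{\delta_{j,n}}{|x-x_{j,n}|}\Big)^\gamma,\qquad\Phi_n=K_{\vr_n}*|u_n|^p,\qquad\Psi_n=\Phi_n^{1/a},\quad a=\frac\mu{N-2}.
$$
Observe that $a<p$, $a+p=2^*$ and $2^*/a=2N/\mu$. In particular $|\Psi_n|_{2^*}\le C$.

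\begin{lem}\label{weighted}
For large $n$ we have $|u_n/\omega_n|_{2^*}+|\Psi_n/\omega_n|_{2^*}\le C$.
\end{lem}
\begin{proof}
The number $X_n=|u_n/\omega_n|_{2^*}$ is finite, since $1/\omega_n$ is bounded on $\Om$. Up to constants depending on $k$ and $a$, the function $\omega_n^a$ is a weight as in Lemma \ref{multi} with $b=a\gamma<\mu/2$. By that lemma and H\"older's inequality,
$$
|\Psi_n/\omega_n|_{2^*}^a=|\Phi_n/\omega_n^a|_{2N/\mu}\le C\big||u_n|^p/\omega_n^a\big|_{2^*/p}\le CX_n^a|u_n|_{2^*}^{p-a}.
$$
Thus $|\Psi_n/\omega_n|_{2^*}\le CX_n$, and it remains to bound $X_n$.

For any $\theta>0$, Young's inequality gives $\Psi_n^a|u_n|^{p-1}\le\theta\Psi_n^{2^*-1}+C_\theta|u_n|^{2^*-1}$. The Green function of $\Om$ is at most $C|x-y|^{2-N}$, so
$$
|u_n|\le C|x|^{2-N}*\big(\theta\Psi_n^{2^*-1}+V_n|u_n|\big),\qquad V_n=C_\theta|u_n|^{2^*-2}+\lambda|u_n|^{q-1}.
$$
Lemma \ref{multi} with $\vartheta=N-2$ and $b=\gamma$, followed by H\"older's inequality, yields
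$$
X_n\le C\theta|\Psi_n|_{2^*}^{2^*-2}|\Psi_n/\omega_n|_{2^*}+C|V_nu_n/\omega_n|_{\frac{2N}{N+2}}.
$$
We fix $\theta$ so that the first term is at most $X_n/2$. For $R>1$ let $F_n=\{x\in\Om:\omega_n(x)<R^{-\gamma}\}$. Splitting $\Om$ into $F_n$ and its complement, we obtain
\begin{equation}\label{absorb}
X_n\le C\|V_n\|_{L^{N/2}(F_n)}X_n+CR^\gamma|V_n|_{N/2}|u_n|_{2^*},
\end{equation}
with $C$ independent of $R$. Since $0<q-1<2^*-2$, for every measurable $F\subset\Om$ we have
$$
\|V_n\|_{L^{N/2}(F)}\le C\big(\|u_n\|_{L^{2^*}(F)}^{2^*-2}+\|u_n\|_{L^{2^*}(F)}^{q-1}\big).
$$
On $F_n$ we have $|x-x_{j,n}|>R\delta_{j,n}$ for all $j$, and also $|x-x_n|<1/R$ if $u_0\ne0$. Hence \eqref{dec} gives
$$
\limsup_{n\to\infty}\|u_n\|_{L^{2^*}(F_n)}\le\sup_{y\in\R^N}\|u_0\|_{L^{2^*}(B_{1/R}(y))}+\sum_{j=1}^k\|W_j\|_{L^{2^*}(\R^N\setminus B_R)},
$$
which tends to $0$ as $R\to\infty$. For a large fixed $R$, the first term on the right of \eqref{absorb} is absorbed, and $X_n\le C$.
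\end{proof}

We now choose an annulus on which $u_n$ is small. Let $s_0>0$ be a small constant depending on $\Om$, and set
$$
(s_n,\tau_n)=(\delta_n^{1/2},\delta_n^{\gamma/2})\quad\mbox{if }u_0\ne0,\qquad\qquad(s_n,\tau_n)=(s_0,\delta_n^\gamma)\quad\mbox{if }u_0=0.
$$

\begin{lem}\label{annulus}
For large $n$ there are $r_n\in[64^{-k}s_n,s_n]$ and $z_n\in\R^N$ such that $|z_n-x_n|\le r_n/4$, $(x-z_n)\cdot\nu\le0$ on $\partial\Om\cap B_{2r_n}(z_n)$, and
$$
\int_{B_{2r_n}(z_n)\setminus B_{r_n}(z_n)}\big(|\nabla u_n|^2+r_n^{-2}u_n^2+\Phi_n|u_n|^p+|u_n|^{q+1}\big)\le C\tau_n^2.
$$
\end{lem}
\begin{proof}
Consider the $k$ numbers $d_n=\dist(x_n,\partial\Om)$ and $|x_{j,n}-x_n|$, $2\le j\le k$. The $k+1$ intervals $(r/8,8r)$ with $r=64^{-i}s_n$, $0\le i\le k$, are disjoint. So one of them, say $(r_n/8,8r_n)$, contains none of these numbers.

If $d_n\ge8r_n$, take $z_n=x_n$; then $B_{2r_n}(z_n)$ does not meet $\partial\Om$. If $d_n\le r_n/8$, let $y_n\in\partial\Om$ be closest to $x_n$ and take $z_n=y_n+\frac{r_n}8\nu(y_n)$. For $x\in\partial\Om\cap B_{2r_n}(z_n)$, the smoothness of $\partial\Om$ gives
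$$
(x-z_n)\cdot\nu(x)=(x-y_n)\cdot\nu(x)-\frac{r_n}8\nu(y_n)\cdot\nu(x)\le Cr_n^2-\frac{r_n}8<0,
$$
provided $s_0$ is small.

In both cases, each $|x_{j,n}-z_n|$ is either at most $3r_n/8$ or at least $7r_n$. On $A_n=\{r_n/2<|x-z_n|<4r_n\}$ we therefore have $|x-x_{j,n}|\ge r_n/8$ and $|x-x_n|\le5r_n$, whence
$$
\omega_n\le C\big(\sigma r_n^\gamma+(\delta_n/r_n)^\gamma\big)\le C\tau_n\qquad\mbox{on }A_n.
$$
By Lemma \ref{weighted}, the $L^{2^*}(A_n)$ norms of $u_n$ and $\Psi_n$ are at most $C\tau_n$. H\"older's inequality gives
$$
\int_{A_n}\big(r_n^{-2}u_n^2+\Phi_n|u_n|^p+|u_n|^{q+1}\big)\le C(\tau_n^2+\tau_n^{2^*}+\tau_n^{q+1})\le C\tau_n^2.
$$
To bound the gradient term, test \eqref{Pe} with $\zeta^2u_n$, where $\zeta\in C_0^\infty(A_n)$, $0\le\zeta\le1$, $\zeta=1$ for $r_n\le|x-z_n|\le2r_n$, and $|\nabla\zeta|\le C/r_n$.
\end{proof}

\begin{lem}\label{poh}
Let $u$ solve \eqref{Pe} with $\vr>0$, and put $\rho=|u|^p$ and $\Phi=K_\vr*\rho$. If $(x-z)\cdot\nu\le0$ on $\partial\Om\cap B_{2r}(z)$, then
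$$
\begin{aligned}
\frac{\lambda\kappa}{q+1}\int_{B_r(z)}|u|^{q+1}&+\frac\mu{2p}\int_{B_r(z)}\int_{\Om\setminus B_{2r}(z)}\frac{|y-z|^2-|x-z|^2}{(\vr^2+|x-y|^2)^{1+\mu/2}}\rho(x)\rho(y)dydx\\
&\le C\int_{B_{2r}(z)\setminus B_r(z)}\big(|\nabla u|^2+r^{-2}u^2+\Phi\rho+|u|^{q+1}\big),
\end{aligned}
$$
where $C$ is independent of $u$, $\vr$, $z$ and $r$.
\end{lem}
\begin{proof}
Assume $z=0$. Let $\eta\in C_0^\infty(B_{2r})$ be radial and nonincreasing, with $\eta=1$ on $B_r$ and $|\nabla\eta|\le C/r$. We multiply \eqref{Pe} by $\eta Y$, where $Y=x\cdot\nabla u+\alpha u$, and integrate by parts; this is justified by Lemma \ref{basic}. The three terms are
$$
\begin{aligned}
\int_\Om(-\Delta u)\eta Y&=-\frac12\int_{\partial\Om}\eta|\nabla u|^2x\cdot\nu+\int_\Om\Big(Y\nabla\eta\cdot\nabla u-\frac12(x\cdot\nabla\eta)|\nabla u|^2\Big),\\
\int_\Om|u|^{q-1}u\,\eta Y&=-\frac\kappa{q+1}\int_\Om\eta|u|^{q+1}-\frac1{q+1}\int_\Om(x\cdot\nabla\eta)|u|^{q+1},\\
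\int_\Om\Phi|u|^{p-2}u\,\eta Y&=-\frac Pp-\frac1p\int_\Om(x\cdot\nabla\eta)\Phi\rho,\qquad\quad P:=\int_\Om\eta\rho\Big(\frac\mu2\Phi+x\cdot\nabla\Phi\Big).
\end{aligned}
$$
In the last line we used $N-\alpha p=\mu/2$. It follows that
$$
\frac Pp+\frac{\lambda\kappa}{q+1}\int_\Om\eta|u|^{q+1}-\frac12\int_{\partial\Om}\eta|\nabla u|^2x\cdot\nu
$$
is a sum of integrals containing $\nabla\eta$, and these are bounded by the right-hand side in the statement. The boundary term in this expression is nonnegative. To estimate $P$, we compute
$$
\frac\mu2K_\vr(x-y)+x\cdot\nabla K_\vr(x-y)=\frac\mu2\,\frac{\vr^2+|y|^2-|x|^2}{(\vr^2+|x-y|^2)^{1+\mu/2}}.
$$
Dropping $\vr^2$ from the numerator and symmetrizing in $x$ and $y$, we get
$$
P\ge\frac\mu4\iint\frac{(\eta(x)-\eta(y))(|y|^2-|x|^2)}{(\vr^2+|x-y|^2)^{1+\mu/2}}\rho(x)\rho(y)dxdy.
$$
The integrand is nonnegative everywhere, because $\eta$ is radial and nonincreasing. It suffices to keep the region where one variable lies in $B_r$ and the other lies outside $B_{2r}$.
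\end{proof}

\noindent{\bf Proof of Theorem \ref{COMP}.}
Suppose that the convergence is not strong, so that the preceding lemmas apply. Choose $R$ with $W_1\not\equiv0$ on $B_R$. Since $\delta_n/r_n\to0$, we have $B_{R\delta_n}(x_n)\subset B_{r_n}(z_n)$ for large $n$. As $T_{1,n}u_n\rightharpoonup W_1$, a change of variables gives
$$
\int_{B_{r_n}(z_n)}|u_n|^{q+1}\ge c\delta_n^\kappa,\qquad\int_{B_{r_n}(z_n)}|u_n|^p\ge c\delta_n^{\mu/2}.
$$

\textbf{Case 1.} $u_0\ne0$. Then $r_n\to0$, and we may assume that $z_n\to z_*$. Choose $\varrho>0$ such that $u_0\not\equiv0$ on $\Om\setminus B_\varrho(z_*)$. The integral of $|u_n|^p$ over this set is bounded away from zero. For $y$ in this set and $x\in B_{r_n}(z_n)$, the kernel in Lemma \ref{poh} is at least $c$ when $n$ is large. Lemmas \ref{annulus} and \ref{poh} give
$$
\delta_n^\kappa+\delta_n^{\mu/2}\le C\tau_n^2=C\delta_n^\gamma.
$$
Hence $\min\{\kappa,\mu/2\}\ge\gamma$ for every $\gamma<\alpha$. By \eqref{kappa}, this contradicts \eqref{H}.

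\textbf{Case 2.} $u_0=0$. The same lemmas give $\delta_n^\kappa\le C\delta_n^{2\gamma}$ for every $\gamma<\alpha$. Hence $\kappa\ge2\alpha$, which by \eqref{kappa} forces $N=3$ and $q\le3$. \hfill$\Box$

\section{\large Infinitely many solutions}

We use the Nehari reduction as in \cite{SzW}. For $u\ne0$ and $0\le\vr\le1$ set $\mathcal I_\vr(u)=\max_{t>0}J_\vr(tu)$. The maximum is attained at the unique root $t=t_\vr(u)$ of
$$
\|u\|^2=t^{2p-2}D_\vr(|u|^p)+\lambda t^{q-1}|u|_{q+1}^{q+1}.
$$
By the implicit function theorem, $\mathcal I_\vr$ is of class $C^1$. It is positive, even and homogeneous of degree zero, and $\mathcal I_\vr'(u)=t_\vr(u)J_\vr'(t_\vr(u)u)$. On the unit sphere $\Sigma$ of $H_0^1(\Om)$ we have $t_\vr\ge c>0$. Hence, for $\vr>0$, the restriction of $\mathcal I_\vr$ to $\Sigma$ inherits the Palais-Smale condition from $J_\vr$, and its critical values are critical values of $J_\vr$. With $\operatorname{gen}$ denoting the Krasnoselskii genus, define
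$$
c_l^\vr=\inf\Big\{\max_A\mathcal I_\vr:\ A\subset\Sigma\mbox{ compact},\ A=-A,\ \operatorname{gen}(A)\ge l\Big\}.
$$
By Lusternik-Schnirelmann theory \cite[Chapter II.5]{St}, $c_l^\vr$ is a critical value of $J_\vr$ when $\vr>0$. Since $K_1\le K_\vr\le K_0$,
\begin{equation}\label{levels}
c_l^0\le c_l^\vr\le c_l^1<\infty.
\end{equation}

\begin{lem}\label{diverge}
$c_l^0\to\infty$ as $l\to\infty$.
\end{lem}
\begin{proof}
Fix $E>0$ and let $\Sigma_E=\{u\in\Sigma:\mathcal I_0(u)\le E\}$. It is enough to bound the genus of the compact symmetric subsets of $\Sigma_E$. If $u_n\in\Sigma$ and $|u_n|_{2^*}\to0$, then $J_0(tu_n)\to t^2/2$ for every $t$, so $\mathcal I_0(u_n)\to\infty$. Thus $|u|_{2^*}\ge c$ on $\Sigma_E$. For a dyadic cube $Q$ of side $h$, put $L_Q(u)=h^{\alpha-N}\int_Qu$.

\textbf{Step 1.} There is $b>0$ such that $\sup_Q|L_Q(u)|>b$ for all $u\in\Sigma_E$.

Otherwise there are $u_n\in\Sigma_E$ with $b_n=\sup_Q|L_Q(u_n)|\to0$. Let $w_n=\delta_n^\alpha u_n(x_n+\delta_n\,\cdot)$ with arbitrary $x_n$ and $\delta_n$, and let $\varphi\in C_0^\infty(\R^N)$ and $\theta\in(0,1)$. Tile $\R^N$ by the preimages under $y\mapsto x_n+\delta_ny$ of the dyadic cubes whose side lies in $(\theta\delta_n/2,\theta\delta_n]$. Replacing $\varphi$ on each tile by its value at the centre, we get
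$$
\Big|\int w_n\varphi\Big|\le C_\varphi\theta+C_{\varphi,\theta}b_n.
$$
Thus $w_n\rightharpoonup0$, and $\{u_n\}$ has no profiles. By Proposition \ref{PD}, $|u_n|_{2^*}\to0$ along a subsequence, a contradiction.

\textbf{Step 2.} There is an integer $M$ such that, for each $u\in\Sigma$, at most $M$ cubes satisfy $|L_Q(u)|>b$.

For such a cube,
$$
1\le\frac2b\,h^{\alpha-N}\int_{Q\cap\{|u|>bh^{-\alpha}/2\}}|u|.
$$
Summing first over the cubes of a given side and then over dyadic $h$, we see that their number is at most
$$
\frac2b\int|u(x)|\sum_{h:\ h^{-\alpha}<2|u(x)|/b}h^{\alpha-N}\,dx\le C_b\int|u|^{N/\alpha}=C_b|u|_{2^*}^{2^*}\le M.
$$

\textbf{Step 3.} Let $A\subset\Sigma_E$ be compact and symmetric. By Step 1, finitely many open sets $\{|L_{Q_i}|>b\}$, $1\le i\le m$, with distinct cubes $Q_i$, cover $A$. The functions
$$
\beta_i(u)=(L_{Q_i}(u)-b)^+-(-L_{Q_i}(u)-b)^+
$$
are odd and continuous. At each $u\in A$, at least one and at most $M$ of them are nonzero. Since Vandermonde matrices are invertible, the odd map
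$$
u\mapsto\sum_{i=1}^m\beta_i(u)\,(1,i,\dots,i^{M-1})\in\R^M
$$
has no zero on $A$. Hence $\operatorname{gen}(A)\le M$, and $c_l^0\ge E$ for all $l>M$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MULT}.}
Under either hypothesis, \eqref{H} holds and we have $N\ge4$ or $q>3$. So Theorem \ref{COMP} applies whatever the weak limit is. Fix $l$, let $0<\vr_n\to0$, and let $u_n$ be a critical point of $J_{\vr_n}$ at the level $c_l^{\vr_n}$. By \eqref{AR} and \eqref{levels}, $\{u_n\}$ is bounded, so a subsequence converges strongly. By Lemma \ref{basic}, the limit solves \eqref{P} and has energy at least $c_l^0$. Lemma \ref{diverge} completes the proof. \hfill$\Box$

\section{\large Least energy sign-changing solutions}

In this section $\mu<4$, so that $p>2$. We also use the limit functional
$$
I(u)=\frac12\|u\|^2-\frac1{2p}D_0(|u|^p),\qquad u\in D^{1,2}(\R^N).
$$
Let $F$ be $I$ or one of the $J_\vr$, $0\le\vr\le1$. For $u$ in the domain of $F$ with $u^\pm\ne0$, put
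$$
h_u(s,t)=F(su^+-tu^-),\qquad M_F(u)=\sup_{s,t\ge0}h_u(s,t),\qquad m_F=\inf_{u^\pm\ne0}M_F(u).
$$
We write $m_\vr$ for $m_{J_\vr}$ and $m_\infty$ for $m_I$. These numbers are positive, since $F\ge c>0$ on a small sphere. The next lemma follows the lines of \cite{BWW,GV}.

\begin{lem}\label{nehari}
(1). The function $h_u$ has exactly one critical point in $(0,\infty)^2$, and this is its unique maximum point on $[0,\infty)^2$. The functional $M_F$ is continuous.

(2). If $M_F(u)=m_F$ and $(s,t)$ is the maximum point of $h_u$, then $su^+-tu^-$ is a critical point of $F$.
\end{lem}
\begin{proof}
(1). The form $D_\vr$ is positive semidefinite, because $K_\vr$ is a positive superposition of Gaussians:
$$
K_\vr(x)=\Gamma(\mu/2)^{-1}\int_0^\infty t^{\mu/2-1}e^{-t\vr^2}e^{-t|x|^2}dt.
$$
Therefore $D_\vr(a_1(u^+)^p+a_2(u^-)^p)$ is convex in $(a_1,a_2)\in[0,\infty)^2$, and it is nondecreasing in each variable. With $\theta=\min\{p,q+1\}>2$, it follows that
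$$
H(\xi)=h_u(\xi_1^{1/\theta},\xi_2^{1/\theta})
$$
is strictly concave on $[0,\infty)^2$. It tends to $-\infty$ at infinity. Its maximum is not on the axes, since $h_u(s,t)-h_u(0,t)=\frac{s^2}2\|u^+\|^2+o(s^2)$ as $s\to0$, and similarly in $t$. This proves the first claim. The coefficients of $h_u$ depend continuously on $u$ and the maximum point is locally bounded, so $M_F$ is continuous.

(2). We may assume $(s,t)=(1,1)$. Suppose that $\langle F'(u),\varphi\rangle=-2$ for some $\varphi$. Choose a small closed disc $B$ centred at $(1,1)$ and $b_0>0$ such that, for $\xi\in B$ and $0\le b\le b_0$, the function $v=\xi_1^{1/\theta}u^+-\xi_2^{1/\theta}u^-+b\varphi$ satisfies $v^\pm\ne0$ and $\langle F'(v),\varphi\rangle\le-1$. Take a continuous $\zeta:B\to[0,b_0]$ that vanishes on $\partial B$ and is positive at $(1,1)$, and set
$$
g(\xi)=\xi_1^{1/\theta}u^+-\xi_2^{1/\theta}u^-+\zeta(\xi)\varphi.
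$$
Then $F(g(\xi))\le H(\xi)-\zeta(\xi)<m_F$ on $B$. The continuous vector field
$$
\Big(\frac{\langle F'(g),g^+\rangle}{\theta\xi_1},\ -\frac{\langle F'(g),g^-\rangle}{\theta\xi_2}\Big)
$$
equals $\nabla H$ on $\partial B$, where it points strictly inward by strict concavity. By Brouwer's theorem it vanishes at some $\xi\in B$. Then $(1,1)$ is a critical point of $h_{g(\xi)}$, and (1) gives $M_F(g(\xi))=F(g(\xi))<m_F$. This is impossible.
\end{proof}

\begin{lem}\label{approx}
For $0<\vr\le1$, $J_\vr$ has a critical point $u_\vr$ such that
$$
J_\vr(u_\vr)=M_{J_\vr}(u_\vr)=m_\vr,\qquad\|u_\vr\|\le C,\qquad|u_\vr^\pm|_{2^*}\ge c,
$$
with $C$ and $c$ independent of $\vr$. Moreover, $m_\vr\to m_0$ as $\vr\to0$, and $m_0\le m_\infty$.
\end{lem}
\begin{proof}
Clearly $m_0\le m_\vr\le m_1$. Suppose that $h_u$ is maximal at $(1,1)$ and $J_\vr(u)\le m_1+1$. Then $\langle J_\vr'(u),u^\pm\rangle=0$, so $\|u\|\le C$ by \eqref{AR}, and
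\begin{equation}\label{lower}
c|u^\pm|_{2^*}^2\le\|u^\pm\|^2=D_\vr(|u|^p,(u^\pm)^p)+\lambda|u^\pm|_{q+1}^{q+1}\le C\big(|u^\pm|_{2^*}^p+|u^\pm|_{2^*}^{q+1}\big).
\end{equation}
As $p$ and $q+1$ exceed $2$, we get $|u^\pm|_{2^*}\ge c$.

Take a minimizing sequence $\{v_n\}$ for $m_\vr$ normalized in this way, with $v_n\rightharpoonup v$. For $\vr>0$ the third expression in \eqref{lower} is weakly continuous, so $v^\pm\ne0$. For all $s,t\ge0$,
$$
J_\vr(sv^+-tv^-)\le\liminf_{n\to\infty}J_\vr(sv_n^+-tv_n^-)\le m_\vr.
$$
Thus $v$ attains $m_\vr$, and Lemma \ref{nehari} provides $u_\vr$.

For fixed $u$ we have $M_{J_\vr}(u)\to M_{J_0}(u)$, since the coefficients of $h_u$ converge. Hence $m_\vr\to m_0$. Finally, by continuity, $m_\infty$ is the infimum of $M_I$ over sign-changing functions in $C_0^\infty(\R^N)$. Such a function can be rescaled and translated into $\Om$ without changing $M_I$. Since $J_0\le I$ on $H_0^1(\Om)$, we get $m_0\le m_\infty$.
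\end{proof}

The next two lemmas concern $N=3$, where $p=6-\mu$. Put $\Lambda=S_{H,L}^{p/(p-1)}$, and fix $\psi\in C_0^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$.

\begin{lem}\label{two}
If $N=3$ and $\mu<1$, then $m_\infty<2\cdot\frac{p-1}{2p}\Lambda$.
\end{lem}
\begin{proof}
Let $U$ be the positive multiple of $(1+|x|^2)^{-1/2}$ with $\|U\|^2=D_0(U^p)=\Lambda$; see Proposition \ref{best}. Set $U_\delta=\delta^{-1/2}U(\cdot/\delta)$, $v=\psi U_\delta$ and $w=v(\cdot-e)$, where $|e|=3$. Outside $B_{1/2}$ we have $U_\delta\le C\delta^{1/2}|x|^{-1}$ and $|\nabla U_\delta|\le C\delta^{1/2}|x|^{-2}$. Hence
$$
\|v\|^2=\Lambda+O(\delta),\qquad D_0(v^p)=\Lambda+O(\delta^{p/2})=\Lambda+O(\delta).
$$
Also $\int v^p\ge c\delta^{\mu/2}$, so $D_0(v^p,w^p)\ge c\delta^\mu$. The function $h_{v-w}$ is symmetric in $(s,t)$, so its unique maximum point lies on the diagonal. Therefore
$$
M_I(v-w)=\frac{p-1}p\,\frac{\|v\|^{\frac{2p}{p-1}}}{\big(D_0(v^p)+D_0(v^p,w^p)\big)^{\frac1{p-1}}}\le\frac{p-1}p\,\Lambda\,(1+C\delta-c\delta^\mu).
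$$
Since $\mu<1$, the claim follows for small $\delta$.
\end{proof}

\begin{lem}\label{strict}
If $N=3$ and $m_\infty$ is attained, then $m_0<m_\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{nehari}, $I$ has a sign-changing critical point $W$ with $M_I(W)=m_\infty$. It solves $-\Delta W=VW$, where $V=(K_0*|W|^p)|W|^{p-2}\in L^{3/2}(\R^3)$. By the Brezis-Kato theorem \cite{BK}, $W\in L^s_{\rm loc}$ for all $s<\infty$. Then $K_0*|W|^p$ is locally bounded, and elliptic regularity gives $W\in C^1(\R^3)$. Since $W$ changes sign, it has a zero. After a translation, $W(0)=0$.

For small $\tau>0$ put $W_\tau=(1-\psi(\cdot/\tau))W$. In $B_\tau$ we have $|W|\le C\tau$ and $|\nabla W_\tau|+|\nabla W|\le C$. Consequently
\begin{equation}\label{cost}
\|W_\tau^\pm\|^2=\|W^\pm\|^2+O(\tau^3),\qquad\big|(W_\tau^\pm)^p-(W^\pm)^p\big|_{6/p}=O(\tau^{3p/2})=O(\tau^3).
\end{equation}
The Kelvin transform $\widehat w(x)=|x|^{-1}w(x/|x|^2)$ is a linear isometry of $D^{1,2}(\R^3)$ that commutes with $w\mapsto w^\pm$. It also preserves $D_0(|w|^p)$, because $p+\mu=6$ and
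$$
\Big|\frac x{|x|^2}-\frac y{|y|^2}\Big|=\frac{|x-y|}{|x||y|}.
$$
The function $\widehat{W_\tau}$ equals $\widehat W$ on $B_{1/\tau}$ and vanishes outside $B_{2/\tau}$. Choose a ball $B_{3\varrho}(x_0)\subset\Om$ and define
$$
v_\tau(x)=(\varrho\tau)^{-1/2}\,\widehat{W_\tau}\Big(\frac{x-x_0}{\varrho\tau}\Big)\in H_0^1(\Om).
$$
Then $I(sv_\tau^+-tv_\tau^-)=I(sW_\tau^+-tW_\tau^-)$ and $\int(v_\tau^\pm)^{q+1}\ge c\tau^\kappa$, where $\kappa=\frac{5-q}2<2$. By \eqref{cost},
$$
J_0(sv_\tau^+-tv_\tau^-)\le I(sW^+-tW^-)+C\tau^3(s^2+t^2+s^{2p}+t^{2p})-c\tau^\kappa(s^{q+1}+t^{q+1}).
$$
For small $\tau$, the right-hand side is at most $C(s^2+t^2)-c(s^{2p}+t^{2p})$, while the maximum of the left-hand side is at least $m_0>0$. So the maximum point stays bounded and away from the origin as $\tau\to0$. We conclude that
$$
m_0\le M_{J_0}(v_\tau)\le m_\infty+C\tau^3-c\tau^\kappa<m_\infty
$$
for small $\tau$.
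\end{proof}

\noindent{\bf Proof of Theorem \ref{NODAL}.}
Let $0<\vr_n\to0$ and let $u_n=u_{\vr_n}$ be given by Lemma \ref{approx}. We may assume that $u_n\rightharpoonup u_0$. If the convergence is strong, then $u_0$ solves \eqref{P}, $u_0^\pm\ne0$ and $J_0(u_0)=m_0$. By Lemma \ref{nehari}, every sign-changing solution $v$ satisfies $J_0(v)=M_{J_0}(v)\ge m_0$. So in this case the theorem holds.

Suppose that the convergence is not strong. By Theorem \ref{COMP}, $u_0=0$, $N=3$ and $q\le3$. Then \eqref{H} gives $\mu<1$. We pass to the subsequence of Lemma \ref{bubbles}. Since $|u_n|_{q+1}\to0$ and $\langle J_{\vr_n}'(u_n),u_n\rangle=0$,
$$
k\,\frac{p-1}{2p}\Lambda\le\lim_{n\to\infty}\frac{p-1}{2p}\|u_n\|^2=m_0\le m_\infty.
$$
Lemma \ref{two} forces $k=1$. By \eqref{dec}, $T_{1,n}u_n\to W_1$ strongly in $L^6(\R^3)$. As $|u_n^\pm|_6\ge c$, the function $W_1$ changes sign. For $s,t\ge0$ we have
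$$
I(sW_1^+-tW_1^-)\le\liminf_{n\to\infty}I(su_n^+-tu_n^-)\le\liminf_{n\to\infty}J_{\vr_n}(su_n^+-tu_n^-)\le m_0.
$$
The first inequality uses the invariance of $I$ under $T_{1,n}$, the strong convergence in $L^6$ and the weak lower semicontinuity of the norm. The second uses $K_{\vr_n}\le K_0$ and $|u_n|_{q+1}\to0$. Therefore
$$
m_\infty\le M_I(W_1)\le m_0\le m_\infty.
$$
So $m_\infty$ is attained and equals $m_0$, which contradicts Lemma \ref{strict}. \hfill$\Box$

\end{document}
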